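# Double scaling and logarithmic laws in a model of shear dominated flow

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

Above the shear scale, structure functions leave their inertial range behavior. Both power laws with enhanced intermittency and logarithmic laws have been proposed for this production range. Either form has so far rested on a similarity hypothesis or on an assumed population of eddies.

In this letter the double scaling is proved from an equation of motion: the streamwise momentum equation of a constant stress layer stirred by a prescribed, white in time cross flow. Below the shear scale the second order structure function is an isotropic power law. Above it, every even cumulant of the velocity increment is linear in the logarithm of the separation, up to a power law remainder, and the coarse grained dissipation is not intermittent. This fixes the form of the structure functions and the limit of their relative exponents at all even orders. The estimates are uniform in the Reynolds number. With a no-slip wall we also obtain a closed law which joins the logarithmic range to a bounded variance.

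## 2 Introduction

Intermittency is measured by the dependence on the separation $r$ of the normalized moments of a velocity increment,

$$\sigma_p(r)=\langle\delta V^p\rangle/\langle\delta V^2\rangle^{p/2}. \tag{1}$$

In isotropic turbulence, Kolmogorov's refined similarity hypothesis [1] ties these moments to those of $\epsilon_r$, the dissipation averaged at scale $r$. A mean shear $S$ introduces the length $L_s=\sqrt{\bar\epsilon/S^3}$. For $r\gg L_s$, Benzi et al. [2] proposed

$$\sigma_p\propto\langle\epsilon_r^{p/2}\rangle/\langle\epsilon_r\rangle^{p/2}. \tag{2}$$

Casciola et al. [3] observed the two regimes together, in a homogeneous shear flow and in a logarithmic layer. They wrote $\langle\epsilon_r^q\rangle\propto\langle\delta V^3\rangle^{\tau(q)}$ and conjectured that $\tau$ keeps its isotropic values. This gives the extended self similarity (ESS) exponents

$$\hat\zeta(p)=\frac p3\left[1-\tau(3/2)\right]+\tau(p/2). \tag{3}$$

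An interpolation between the regimes and further data are found in [4, 5].

A second line of work, going back to Townsend [6], describes the production range of a wall layer by logarithms. Such laws are known for the second order structure function [7], for high order moments and structure functions [8, 9], and for cumulants [10, 11]. They are obtained by superposing independent attached eddies, or by postulating similarity. Whether the variance near the wall really grows without bound is disputed [12–14].

To our knowledge, neither description has been derived from a dynamical equation. Porporato [15] recently derived the mean profile from a stochastic model of momentum carriers. For white in time advection [16, 17], Celani et al. [18] studied the crossover of the scalar spectrum in a uniform shear.

Our aim is to determine both ranges in one flow, with no closure and no hypothesis on the statistics of the streamwise velocity. We combine the streamwise constant equations [19] with Kraichnan's ensemble [16] for the cross flow. The results are theorems about this model, not about the full Navier–Stokes equations.

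## 3 Model and analysis

**The flow.** The friction velocity is set to one. Let $\mathbf x=(y,z)$, where $y>0$ is the height and $z$ the spanwise coordinate. When nothing depends on the streamwise coordinate, the streamwise velocity obeys

$$\partial_tV+\mathbf v\cdot\nabla V=\nabla\cdot(\alpha y\nabla V). \tag{4}$$

We have replaced the viscosity by $\alpha y$, so that all heights have the same local Reynolds number $1/\alpha$. The cross flow $\mathbf v$ lifts up the mean profile and thereby produces the fluctuations. It is centered and Gaussian, with covariance $2K(\mathbf x,\mathbf x')\delta(t-t')$, and (4) is read in the Stratonovich sense. We take

$$K=\int_\eta^{1/4}\frac{d\sigma}{\sigma^{1-\xi}}\int_{c_y>0}\frac{d^2c}{\sigma^2c_y}\;\phi\Big(\frac{\mathbf x-\mathbf c}{\sigma c_y}\Big)\otimes\phi\Big(\frac{\mathbf x'-\mathbf c}{\sigma c_y}\Big). \tag{5}$$

Here $\phi=(\partial_z\psi,-\partial_y\psi)$, and $\psi\ge0$ is a nonzero smooth radial function supported in the unit disc. The parameters are $0<\xi<2$, $0<\eta\le1/8$ and $\alpha=\eta^\xi$. The viscous length is $\eta y$.

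The kernel $K$ is smooth, divergence free and homogeneous of degree one. It is invariant under spanwise translations and reflections. It vanishes for $|\mathbf x-\mathbf x'|\ge\min(y,y')$, so no eddy of the cross flow is attached to the wall. At one point,

$$\alpha yI+K(\mathbf x,\mathbf x)=y\,\mathrm{diag}(\kappa,\kappa'),\qquad c\le\kappa,\kappa'\le C.$$

Throughout, $c$, $C$ and $\gamma$ are positive constants that may change from line to line. They may depend on $\psi$, $\xi$ and the order of a moment, **but never on $\eta$**. The norm $\|\cdot\|_p$ is the $L^p$ norm over the randomness.

**Tracers.** Let $W$ be the integral of $-\mathbf v$ backward from the time of observation. A backward tracer $\mathbf X=(Y,Z)$ solves the Itô equation

$$d\mathbf X=dW(\mathbf X)+\kappa\,\mathbf e_y\,dt+\sqrt{2\alpha Y}\,d\mathbf b,$$

where $\mathbf b$ is an independent Brownian motion. Its generator is $L=\kappa\,\partial_y y\partial_y+\kappa'y\,\partial_z^2$. Thus $2Y/\kappa$ is the squared modulus of a planar Brownian motion, and the wall is never reached. For a tracer started at $(y,z)$ it follows that

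$$P\big(Y_t<a(y+t)\big)\le Ca,\qquad \Big\|\sup_{t'\le t}\big(Y_{t'}+|Z_{t'}-z|\big)\Big\|_p\le C(y+t). \tag{6}$$

Let $G_t$ be the law of $\mathbf X_t$ given $W$. Two tracers with the same $W$ and independent $\mathbf b$ have the conditional law $G_t\otimes G_t'$. Their generator is

$$\mathcal M=L+L'+2K_{ij}\partial_i\partial_j'=\nabla\cdot\mathsf A\nabla,$$

where $\mathsf A$ is a symmetric $4\times4$ matrix.

**The solution.** The wall extracts momentum at unit rate. To impose this, put $U_\varepsilon=\kappa^{-1}\ln(y+\varepsilon)$ and add to (4) the sink $-LU_\varepsilon=-\varepsilon/(y+\varepsilon)^2$. It has unit integral and concentrates at the wall as $\varepsilon\to0$. Start from $V=U_\varepsilon$ a time $T$ before the observation. The solution is the average over $\mathbf b$ of $U_\varepsilon(Y_T)-\int_0^TLU_\varepsilon(Y_t)\,dt$ [20]. Itô's formula and the limit $\varepsilon\to0$ give

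$$V=U+u_T,\quad U=\frac{\ln y}{\kappa},\quad u_T=M^{\mathbf x}_{[0,T]},\quad M^{\mathbf x}_I=\int_I\int G_t(d\mathbf x')\,U'(y')\,dW_y(\mathbf x',t). \tag{7}$$

The quadratic variation of $M_I^{\mathbf x}$ is the average, given $W$, of $\int_I\Gamma\,dt$ along a pair of tracers started at $\mathbf x$. Here

$$\Gamma=2K_{yy}(\mathbf x,\mathbf x')U'(y)U'(y'),\qquad|\Gamma|\le C/s,\qquad s=y+y'.$$

The limit $\varepsilon\to0$ holds in every $L^p$, by dominated convergence and estimate (11) below.

**Local form of the pair generator.** Put

$$\mathbf q=(\mathbf x'-\mathbf x)/y,\qquad q=|\mathbf q|,\qquad \theta=1-\xi/2,\qquad \beta=\alpha+q^\xi .$$

Eddies with $\sigma<\sigma_*=\min(1/4,|\mathbf x'-\mathbf x|/3s)$ touch at most one of the two points. They contribute at least $c(\sigma_*^\xi-\eta^\xi)_+\mathrm{diag}(y,y,y',y')$ to $\mathsf A$. Adding the viscous part, we get

$$c\min(1,q)^\xi\,\mathrm{diag}(y,y,y',y')\le\mathsf A\le C\,\mathrm{diag}(y,y,y',y'). \tag{8}$$

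The separation of the pair has no drift. Call its diffusion matrix $yB$. The substitution $\mathbf w=(\mathbf x-\mathbf c)/\sigma c_y$ gives, with $J=1+\sigma w_y$,

$$B=\alpha(2+q_y)I+\int_\eta^{1/4}\frac{d\sigma}{\sigma^{1-\xi}}\int_{J>0}\frac{d^2w}{J^2}\,\big[\phi(\mathbf w+J\mathbf q/\sigma)-\phi(\mathbf w)\big]^{\otimes2}.$$

Let $q\le1/2$. Setting $J=1$ changes the inner integral by at most $C(\sigma+q)\min(1,q^2/\sigma^2)$. For $q\le10\sigma$ this is Taylor's formula. For $q>10\sigma$ the two bumps have disjoint supports and are treated separately. Extending the $\sigma$ integral to infinity costs $O(q^2)$.

Hence $B=B^0+O(q^\theta\beta)$, where $B^0$ is isotropic and divergence free. Its longitudinal and transverse parts are

$$B_L=2\alpha+q^\xi\int_0^{q/\eta}\frac{d_L(a)}{a^{1+\xi}}\,da,\qquad B_T=(qB_L)', \tag{9}$$

with $d_L(a)=\int[\phi_y(\mathbf w+a\mathbf e_y)-\phi_y(\mathbf w)]^2d^2w$. Since $B_L$ increases with $q$, we have $c\beta\le B_L\le B_T\le C\beta$.

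Now let $\chi(\mathbf x)$ be either $1$ or a fixed smooth function of compact support. Derivatives falling on $\chi$, or on the factor $1/y$ in $\mathbf q$, produce terms bounded by

$$C\big(q\sqrt\beta\,|\nabla^2\varphi|+\sqrt\beta\,|\nabla\varphi|+|\varphi|\big).$$

Using $q\le q^\theta\sqrt\beta$, we obtain

$$y\,\mathcal M[\chi\varphi(\mathbf q)]=\chi\,B^0\!:\!\nabla^2\varphi+O(q^\theta\beta)\big(|\nabla^2\varphi|+|\nabla\varphi|/q+|\varphi|/q^2\big). \tag{10}$$

**A pair does not linger near the wall or the diagonal.** For every starting pair and $0\le t_1<t_2$,

$$\Big\|\int_{t_1}^{t_2}\frac{1+q^{-\theta}}{s}\,dt\Big\|_p\le C\Big(1+\ln\frac{s_0+t_2}{s_0+t_1}\Big). \tag{11}$$

To prove this, note the identity $\mathcal M\ln s=yB_{yy}/s^2\ge0$. By (8), its right side is at least $c/s$ when $q$ exceeds a fixed $q_0$.

Let $h(q)$ equal $q^\theta$ for $q\le q_0$, be constant for $q\ge2q_0$, and be smooth for $q>0$. We have

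$$B^0\!:\!\nabla^2q^\theta=\theta q^{\theta-2}[B_T+(\theta-1)B_L]\ge\theta^2q^{\theta-2}B_L .$$

For small $q_0$, (10) therefore gives $\mathcal Mh\ge cq^{\theta-2}\beta/s\ge cq^{-\theta}/s$ on $q\le q_0$. Elsewhere $|\mathcal Mh|\le C/s$. Thus $\Psi=\ln s+\lambda h$, with a small fixed $\lambda>0$, satisfies

$$\mathcal M\Psi\ge c(1+q^{-\theta})/s .$$

The quadratic variation of $\Psi$ grows at a rate at most $C(1+q^{2\theta-2}\beta\,1_{q\le q_0})/s\le C\mathcal M\Psi$. Itô's formula applies, because $\mathcal M$ is smooth and elliptic and the diagonal, of codimension two, is not hit at positive times.

Put $A=\int_{t_1}^{t_2}\mathcal M\Psi\,dt$. After localization, the Burkholder inequality gives

$$\|A\|_p\le C+\big\|\ln\big(\sup\nolimits_{[t_1,t_2]}s/s_{t_1}\big)\big\|_p+C\|A\|_p^{1/2}.$$

Together with (6), this proves (11).

**Loss of memory.** Put $\omega=s+|z|+|z'|$. The laws at time $t$ of two pairs, with initial sizes $\omega$ and $\omega'$, differ in total variation by at most

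$$C\big((\omega+\omega')/t\big)^\gamma. \tag{12}$$

We use Harris' theorem in the form of [21]. If a Markov kernel satisfies $P\omega\le\omega/2+C_0$, and dominates $c\nu$ on $\{\omega\le5C_0\}$ for some probability $\nu$, then

$$\|P^k(X,\cdot)-P^k(X',\cdot)\|\le C\vartheta^k(1+\omega+\omega').$$

The constants $C$ and $\vartheta<1$ depend only on $c$ and $C_0$.

By (6), $\langle\omega_t\rangle\le C_0(\omega_0+t)$ for some $C_0\ge1$. Let $P$ run the pair for a time $m=2C_0$ and then divide all lengths by $m$. The first hypothesis follows.

For the second, consider the compact set where $a\le y,y'\le1/a$, $|z|,|z'|\le1/a$ and $q\ge a$. By (6), (11) and the Cauchy–Schwarz inequality, the mean time spent outside it during $[m/3,2m/3]$ tends to zero with $a$. For a fixed small $a$, the pair therefore visits the set during that interval with probability at least $1/2$.

On a connected neighborhood of the set, (8) makes $\mathcal M$ uniformly elliptic, independently of $\eta$. The Dirichlet heat kernel of such a divergence form operator has a positive lower bound on compact sets of space and positive time, depending only on the sets and the ellipticity constants [22]. This gives the second hypothesis.

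By scale invariance, step $k$ of the chain represents a time $m^k$. Taking $\omega+\omega'$ as the unit of length gives (12), since total variation distance cannot increase with time.

Now let $I\subset[T,eT]$, and let $F=\langle\int_I\Gamma\,dt\rangle$ for a pair released at a time $t_0\le T/2$. Conditioned on the position at time $3T/4$, this average is bounded, by (11). So (12) and (6) give, for two such pairs,

$$|F-F'|\le C\big((\omega+\omega'+t_0+t_0')/T\big)^\gamma. \tag{13}$$

For $I=[T,eT]$, scale invariance then yields a constant $a_*$ such that

$$F=a_*+O\big(((\omega+t_0)/T)^\gamma\big).$$

**Consequences for the velocity.** The Burkholder and Jensen inequalities and (11) give

$$\|M^{\mathbf x}_{[t_1,t_2]}\|_p\le C\Big(1+\ln\frac{y+t_2}{y+t_1}\Big). \tag{14}$$

Let $M_I^{\mathbf x',t_0}$ be the integral (7) for a tracer released from $\mathbf x'$ at time $t_0\le T/2$, with $I\subset[T,eT]$. Given the noise up to $t_0$, the mean square of $M_I^{\mathbf x}-M_I^{\mathbf x',t_0}$ is the integral of $F$ against $(G_{t_0}-\delta_{\mathbf x'})^{\otimes2}$. This measure has zero mass, so (13) applies. Interpolating with (14),

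$$\|M_I^{\mathbf x}-M_I^{\mathbf x',t_0}\|_p\le C\big((y+y'+|z-z'|+t_0)/T\big)^\gamma. \tag{15}$$

Thus all space and time increments of $V$ converge in every $L^p$ as $T\to\infty$. This defines the stationary state.

Finally, let $\hat M$ be obtained by discarding tracers when they leave the box of height $R$ and half width $R$ centered at $z$. For $y\le T\le R$, this happens before time $T$ with probability at most $CT/R$. Hölder's inequality and (11) give

$$\|M^{\mathbf x}_{[0,T]}-\hat M^{\mathbf x}_{[0,T]}\|_p\le C(T/R)^\gamma\big(1+\ln(T/y)\big). \tag{16}$$

Boxes with centers at least $3R$ apart carry independent noise.

## 4 Double scaling regime

Let $\epsilon_{loc}=\alpha y|\nabla V|^2$. We shall find $\langle\epsilon_{loc}\rangle=1/(\kappa y)$. Since $S=1/(\kappa y)$, the shear scale is $L_s=\kappa y$. The results are the following.

**(A) Below the shear scale.** As $r/y\to0$ and $r/(\eta y)\to\infty$, for every direction of the separation,

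$$\langle\delta V^2\rangle=\frac{2+o(1)}{(2-\xi)\kappa D}\Big(\frac ry\Big)^{2-\xi},\qquad D=\int_0^\infty\frac{d_L(a)}{a^{1+\xi}}\,da. \tag{17}$$

The choice $\xi=4/3$ gives the exponent $2/3$.

**(B) Above the shear scale.** For each $n\ge2$ there are constants $a_n$, $b_n$, $b_n'$, bounded uniformly in $\eta$, with $a_2\ge c>0$. For $T\ge y$ and spanwise separations $r\ge y$, the cumulants satisfy

$$\langle u_T^n\rangle_c=a_n\ln(T/y)+b_n'+O\big((y/T)^\gamma\big), \tag{18}$$

$$\langle\delta V^n\rangle_c=2a_n\ln(r/y)+b_n+O\big((y/r)^\gamma\big)\qquad(n\text{ even}). \tag{19}$$

The odd cumulants of $\delta V$ vanish.

**(C) Dissipation.** Average $\epsilon_{loc}$ with a fixed smooth nonnegative bump of size $y$ in space and time, supported away from the wall. Average the result over a span $r\ge y$, and call it $\epsilon_r$. For every $p$,

$$\big\|\epsilon_r/\langle\epsilon_r\rangle-1\big\|_p\le C(y/r)^\gamma. \tag{20}$$

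**(D) No-slip wall.** Impose instead $V=0$ at a roughness height $y_0$, and start from $\kappa^{-1}\ln(y/y_0)$. For large $y/y_0$, uniformly in $T\ge y$,

$$\langle u_T^2\rangle=a_2\,\frac{\ln(y/y_0)\,\ln(T/y)}{\ln(T/y_0)}+O\Big(\sqrt{\ln(y/y_0)}\Big). \tag{21}$$

In the limit $T\to\infty$, for spanwise $r\ge y$ with $\ln(r/y_0)/\ln(y/y_0)$ bounded,

$$\langle\delta V^2\rangle=2a_2\,\frac{\ln(y/y_0)\,\ln(r/y)}{\ln(r/y_0)}+O\Big(\sqrt{\ln(y/y_0)}\Big). \tag{22}$$

The constant $a_2$ is the one in (B).

**Scaling exponents.** Put $\Lambda=\ln(r/y)$. By (19), $\langle\delta V^{2n}\rangle$ is a polynomial of degree $n$ in $\Lambda$, up to a power law error. Among the partitions of $2n$ points, $(2n-1)!!$ consist of pairs. Another $(2n-1)!!\,n(n-1)/6$ have one group of four and otherwise pairs. Hence

$$\sigma_{2n}=(2n-1)!!\Big[1+\frac{n(n-1)}{12}\,\frac{a_4}{a_2^2\Lambda}+O(\Lambda^{-2})\Big]. \tag{23}$$

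It follows that

$$\langle\delta V^{2n}\rangle^{1/n}=2a_2[(2n-1)!!]^{1/n}\Lambda+\text{const}+O(1/\Lambda),$$

which is the form reported in [9]. The same polynomials give the local ESS slope, measured between $r$ and $2r$:

$$\frac{\hat\zeta(2n)}{\hat\zeta(2)}=n-\frac{n(n-1)}{12}\,\frac{a_4}{a_2^2\Lambda}+O(\Lambda^{-2}). \tag{24}$$

By (20), the dissipation exponents vanish above $L_s$. In this flow, therefore, (2) and (3) hold asymptotically with $\tau=0$, and not with the isotropic $\tau$. Any drift of $\sigma_{2n}$ slower than a power of $y/r$ comes from the velocity cumulants, not from the dissipation.

**Derivation of (B).** Divide backward time into $I_0=[0,y]$ and $I_k=[ye^{k-1},ye^k]$. A block of index $k$ is an integral $M_I^{\mathbf x}$ with $I\subset I_k$, where $\mathbf x$ is any point with height in $[y/e,y]$. By (14), blocks are bounded in every $L^p$.

A joint cumulant is multilinear and is bounded by $C$ times the product of the $L^n$ norms of its arguments. It vanishes when the arguments split into two independent groups.

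Suppose the indices of $n$ blocks have a gap from $j$ to $j+g$, with $g\ge2$. Replace each block above the gap by that of a tracer released at time $ye^j$. By (15) this costs $Ce^{-\gamma g}$, and it makes the two groups independent. Choosing the largest gap, we find

$$|\text{joint cumulant}|\le Ce^{-\gamma(k_{\max}-k_{\min})}.$$

Now lower a point by a factor $e^{-\lambda}$, with $0\le\lambda\le1$. By (15), its block of index $k$ changes by at most $Ce^{-\gamma k}$. Take the geometric mean of these two bounds. A joint cumulant in which one argument is such a change is then at most $Ce^{-\gamma k_{\max}}$. These terms are summable over all indices.

Write $g_n(N)=\langle u_T^n\rangle_c$ with $N=\ln(T/y)$. Lowering the point replaces $N$ by $N+\lambda$. Expanding by multilinearity, one argument at a time,

$$g_n(N+\lambda)-g_n(N)=c_n(\lambda)+O(e^{-\gamma N}). \tag{25}$$

Here $c_n(\lambda)$ is the sum of the complete series. It is bounded, and (25) makes it additive in $\lambda$, so $c_n(\lambda)=a_n\lambda$. Then $g_n(N)-a_nN$ converges exponentially fast, which is (18).

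Next write $f_n(\Lambda)=\langle\delta V^n\rangle_c$ and lower both points. The same expansion applies to $f_n(\Lambda+\lambda)-f_n(\Lambda)$. Truncating it at the time $T=\sqrt{ry}$ costs $O(e^{-\gamma\Lambda})$.

By (16) with $R=r/3$, the truncated velocities at the two points are within $O(e^{-\gamma\Lambda})$ of independent variables. The cumulant of their difference is therefore $[1+(-1)^n]g_n(\Lambda/2)$, with the same error. After lowering, the argument becomes $\Lambda/2+\lambda$. With (25),

$$f_n(\Lambda+\lambda)-f_n(\Lambda)=[1+(-1)^n]\,a_n\lambda+O(e^{-\gamma\Lambda}),$$

and (19) follows. Odd cumulants vanish by reflection.

It remains to bound $a_2$ from below. Martingale increments are orthogonal, so

$$a_2=a_*=\lim_{y\to0}\big\langle(M^{(y,0)}_{[1,e]})^2\big\rangle .$$

By (5), this mean square is an integral over times and eddies of $\langle(\int G_tU'\phi_y)^2\rangle$. Each term is at least $(\int\bar G_tU'\phi_y)^2$, where $\bar G_t=\langle G_t\rangle$.

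Keep only the eddies with $\mathbf c\in[1,2]^2$ and $\sigma\ge1/8$. They lie in $z\ge1/2$. Integration by parts turns the inner integral into $-\sigma c_y\int\psi\,U'\,\partial_z\bar G_t$.

Given the path of $Y$, the variable $Z_t$ is a centered Gaussian of variance $2\kappa'\int_0^tY$. So the integrand has one sign. With probability at least $c$, the height $Y_t$ lies well inside the range where $\psi>0$ and the variance lies in $[c,C]$. Hence $a_2\ge c$.

**Derivation of (C).** Set $y=1$, and let $\chi(\mathbf x,t)$ be the bump. Itô's formula for (4) gives, in forward time,

$$2\iint\chi\,\epsilon_{loc}=\iint(V-V_0)^2\big(\partial_t\chi+L\chi+\mathbf v\cdot\nabla\chi\big). \tag{26}$$

The last term is an Itô integral, and $V_0$ is the velocity at one point at the initial time of the bump. Applied to differences, the same identity shows that $\nabla V$ converges locally in mean square in the limits $\varepsilon\to0$ and $T\to\infty$.

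Average (26) at finite $T$, with $V_0$ omitted. Use (18), $L\ln y=0$ and $LU^2=2/(\kappa y)$. As $T\to\infty$ this gives $\langle\epsilon_{loc}\rangle=1/(\kappa y)$.

By (14), (15) and the Burkholder inequality, the right side of (26) is bounded in every $L^p$. Replace $V-V_0$ by the integrals started a time $\sqrt R$ earlier and localized in a box of size $R$. By (15) and (16), the right side changes by $O(R^{-\gamma})$. Its translates by $3R$ or more are then independent.

Choose $R=\sqrt r$. The spanwise average splits into a bounded number of families, each with of order $\sqrt r$ independent terms. By the Marcinkiewicz–Zygmund inequality, it differs from its mean by $O(r^{-1/4})$ in $L^p$. This proves (20).

**Derivation of (A).** Itô's formula for $V^2$ and for $V(\mathbf x)V(\mathbf x')$ gives the stationary budget

$$\mathcal M\langle\delta V^2\rangle=\frac2{\kappa y}+\frac2{\kappa y'}.$$

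By the symmetries, $\langle\delta V^2\rangle=f(\mathbf q)$. This function is nonnegative, is smooth by ellipticity, and vanishes at $\mathbf q=0$. Test the budget against $\chi(\mathbf x)\varphi(\mathbf q)$ and use (10):

$$\int f\,B^0\!:\!\nabla^2\varphi=\frac4\kappa\int(1+O(q))\,\varphi+O\Big(\int f\,q^\theta\beta\,\big(|\nabla^2\varphi|+|\nabla\varphi|/q+|\varphi|/q^2\big)\Big). \tag{27}$$

First take the function supported in $q\le R$ given by

$$\varphi(q)=\int_q^R\frac{1-\rho^2/R^2}{2\pi\rho B_L(\rho)}\,d\rho .$$

By (9), $B^0\!:\!\nabla^2\varphi=1_{q<R}/(\pi R^2)-\delta_0$. The singularity is harmless because $f=O(q^2)$ at fixed $\eta$. The left side of (27) is thus $\bar f(R)$, the mean of $f$ over the disc.

We have $\int\varphi\le CR^{2-\xi}$, and the weight multiplying $f$ in the error term is at most $Cq^{\theta-2}(1+\ln(R/q))$. Summing over dyadic annuli,

$$\bar f(R)\le CR^{2-\xi}+CR^\theta\sup_{R'\le R}\bar f(R').$$

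For small $R$ the last term can be absorbed, so $\bar f(R)\le CR^{2-\xi}$. Split an increment at an intermediate point and average that point over a disc. This gives $f\le Cq^{2-\xi}$. The triangle inequality then gives $|\sqrt{f(\mathbf q)}-\sqrt{f(\mathbf q')}|\le C|\mathbf q-\mathbf q'|^\theta$.

The functions $R^{\xi-2}f(R\boldsymbol\rho)$ are therefore precompact as $R\to0$ and $\eta/R\to0$. Any limit $f_\infty$ is even, by exchange of the two points, and is bounded by $C\rho^{2-\xi}$. By (27) and (9), away from the origin it solves

$$D\rho^\xi\Big[\partial_\rho^2+(1+\xi)\big(\rho^{-1}\partial_\rho+\rho^{-2}\partial_{\vartheta}^2\big)\Big]f_\infty=\frac4\kappa ,$$

where $\vartheta$ is the polar angle. A particular solution is $2\rho^{2-\xi}/[(2-\xi)\kappa D]$.

The $j$-th angular harmonic of the remainder is a combination of powers $\rho^\zeta$ with $\zeta(\zeta+\xi)=(1+\xi)j^2$. For even $j$ no root equals $2-\xi$, because $0<2(2-\xi)<4$. The bound $C\rho^{2-\xi}$, valid for all $\rho>0$, forces the remainder to vanish. This proves (17).

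**Derivation of (D).** Set $y_0=1$. Now $V$ is the average over $\mathbf b$ of $U(Y)$, with the tracer stopped at height $1$. The stopped process $U(Y)$ is a martingale, so $\langle V\rangle=U$.

Take two points at height $y$, with spanwise separation $r=0$ or $r\ge y$. Put $\ell_0=\ln y$ and $\ell_1=\ln(y+r)$. Let $t_*$ be the first time at which either tracer reaches height $1$, and let $\pi(t)=P(t_*>t)$. For $T=e^\ell$,

$$H(\ell):=\kappa^2\langle VV'\rangle=\big\langle\ln Y_T\,\ln Y_T'\;1_{t_*>T}\big\rangle=\ell_0^2+\kappa^2\Big\langle\int_0^{\min(T,t_*)}\Gamma\,dt\Big\rangle . \tag{28}$$

Let $T'=T\ell^{-k}$, with $k$ large and fixed, and suppose $T'\ge y+r$. Continue the tracers freely beyond $t_*$. By (6), outside an event of probability $O(\ell^{-10})$, both satisfy $|\ln Y-\ell|\le C\ln\ell$ at the times $T'$ and $T$. Outside the same event they stay below $T\ell^{10}$ until time $eT$. The first form in (28) then gives

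$$H(\ell)=\ell^2\pi(T)\,\big[1+O(\ln\ell/\ell)\big]+O(\ell^{-3}).$$

Since $\ln y$ is harmonic for $L$, a tracer with $|\ln Y-\ell|\le C\ln\ell$ reaches $1$ before $T\ell^{10}$ with probability $O(\ln\ell/\ell)$. Therefore

$$P(T'<t_*\le eT)\le C\pi(T')\ln\ell/\ell+O(\ell^{-10}).$$

The second form in (28) gives $H(\ell+1)-H(\ell)=\kappa^2\langle\int_T^{eT}1_{t_*>t}\,\Gamma\,dt\rangle$. Replace the indicator by $1_{t_*>T'}$. By Hölder's inequality on $\{t_*>T'\}$, with (11) for $p=3$, the error is $O(\pi(T')\ell^{-1/2}+\ell^{-3})$.

By the Markov property at $T'$ and (13), the new average is $a_2\pi(T')+O(\ell^{-k\gamma})$. Choosing $k\gamma\ge3$ and combining these estimates,

$$H(\ell+1)-H(\ell)=\kappa^2a_2\,\frac{H(\ell)}{\ell^2}\big[1+O(\ell^{-1/2})\big]+O(\ell^{-3}). \tag{29}$$

This holds for $\ell\ge\ell_1+C\ln\ell_1$. For smaller $\ell$ we claim that $H=\ell_0^2+O(\ln\ell_0)$. The times after $t_-=e^{\ell_1}\ell_1^{-10}$ contribute $O(\ln\ell_1)$ to (28), by (11).

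The times before $t_-$ contribute $O(1)$. If $y\ge t_-$, this is again (11). Otherwise $\Gamma$ vanishes unless a tracer travels a distance of order $r$. That has probability $O(\ell_1^{-10})$, while $\|\int|\Gamma|\,dt\|_2\le C\ell_1$. The claim follows.

Iterating (29) gives first $H=\ell_0^2+O(\ell_0)$ for all $\ell$. Summing (29) then gives, for $\ln T\ge\ell_1$,

$$\langle u_Tu_T'\rangle=a_2\,\ell_0^2\Big(\frac1{\ell_1}-\frac1{\ln T}\Big)+O\big(\sqrt{\ell_0}\big).$$

The case $r=0$ is (21). Subtracting the case $r\ge y$ from it at $T=\infty$ gives (22).

## 5 Final remarks

We have shown that one stationary flow carries two scaling regimes, separated by the shear scale. The mechanism above $L_s$ is additive. Each logarithmic interval of the past contributes a velocity of the order of the friction velocity, and distant intervals are almost independent. These contributions behave like Townsend's attached eddies, although the cross flow contains none. The form of (18) was anticipated in [10, 11]. What is new is its derivation from the dynamics, together with (19), the power law remainders and the uniformity in Reynolds number.

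The no-slip law (21) goes beyond the attached eddy picture. If $T$ is read as the thickness of the layer, it reduces to Townsend's law when $\ln(T/y)\ll\ln(y/y_0)$. At fixed large $y/y_0$, however, the variance stays bounded, and (29) shows that it approaches its limit with a defect proportional to $1/\ln(T/y_0)$. Such a defect was argued for on other grounds in [12, 13], and a related quasi-steady picture of large scale motions goes back to Bradshaw [23]. Here the logarithmic and the bounded behavior are two limits of one formula.

The scope of these results is limited in three ways.

- The cross flow is prescribed and white in time, and the separations above $L_s$ are spanwise.
- Below $L_s$ only the second order is proved. The local form (9) is that of the isotropic Kraichnan model, whose higher orders are known to be anomalous in perturbation theory [17].
- The constants $a_n$ are not evaluated, and the sign of $a_4$ is left open.

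There is consequently no conflict with the exponents measured in [3] over a finite range above $L_s$. In the present model such values can only be local slopes, which tend to their Gaussian limit according to (24).

## References

[1] A. N. Kolmogorov, J. Fluid Mech. 13, 82 (1962).

[2] R. Benzi, G. Amati, C. M. Casciola, F. Toschi, R. Piva, Phys. Fluids 11, 1284 (1999).

[3] C. M. Casciola, R. Benzi, P. Gualtieri, B. Jacob, R. Piva, *Double scaling and intermittency in shear dominated flows*, arXiv:nlin/0104042.

[4] F. Toschi, E. Lévêque, G. Ruiz-Chavarria, Phys. Rev. Lett. 85, 1436 (2000).

[5] C. M. Casciola, P. Gualtieri, B. Jacob, R. Piva, Phys. Rev. Lett. 95, 024503 (2005).

[6] A. A. Townsend, *The Structure of Turbulent Shear Flow*, 2nd ed., Cambridge (1976).

[7] P. A. Davidson, T. B. Nickels, P.-Å. Krogstad, J. Fluid Mech. 550, 51 (2006).

[8] C. Meneveau, I. Marusic, J. Fluid Mech. 719, R1 (2013).

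[9] C. M. de Silva, I. Marusic, J. D. Woodcock, C. Meneveau, J. Fluid Mech. 769, 654 (2015).

[10] J. D. Woodcock, I. Marusic, Phys. Fluids 27, 015104 (2015).

[11] H. Mouri, T. Morinaga, T. Yagi, K. Mori, arXiv:2004.02417.

[12] P. A. Monkewitz, H. M. Nagib, J. Fluid Mech. 783, 474 (2015).

[13] Y. Hwang, arXiv:2306.14674.

[14] X. Chen, K. R. Sreenivasan, arXiv:2611.20578.

[15] A. Porporato, arXiv:2612.13535.

[16] R. H. Kraichnan, Phys. Fluids 11, 945 (1968).

[17] G. Falkovich, K. Gawędzki, M. Vergassola, Rev. Mod. Phys. 73, 913 (2001).

[18] A. Celani, M. Cencini, M. Vergassola, E. Villermaux, D. Vincenzi, J. Fluid Mech. 523, 99 (2005).

[19] D. F. Gayme, B. J. McKeon, A. Papachristodoulou, B. Bamieh, J. C. Doyle, arXiv:1001.0782.

[20] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge (1990).

[21] M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. 63, 109 (2011).

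[22] D. G. Aronson, Ann. Scuola Norm. Sup. Pisa 22, 607 (1968).

[23] P. Bradshaw, J. Fluid Mech. 30, 241 (1967).
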